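\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\hyp}{\mathrm{hyp}}

\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\arcsinh}{arcsinh}

\numberwithin{equation}{section}

\title{Short homotopically independent loops by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

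\begin{document}

\begin{abstract}
A theorem of S.~Karam states that a closed Riemannian surface of genus~$g\geq 2$ and area~$g$ carries $\lceil\log(2g)+1\rceil$ homotopically independent loops with a common base point and of length~$O(\log g)$. We give a short proof of it.

First, we average over the geodesic flow of the conformal hyperbolic metric to find two points joined by many short arcs. Second, we keep a family of arcs which make definite angles with one another at both ends, and observe that they bound independent loops. The same argument gives, for every~$k\geq 2$, a family of~$k$ independent loops of length at most~$60\log(gk)$. This bound is optimal up to the constant.
\end{abstract}

\maketitle

\section{Introduction}\label{section.introduction}

A closed Riemannian surface of genus~$g\geq 2$ and area~$g$ has a non-contractible loop, and even a homologically nontrivial one, of length~$O(\log g)$. These results are due to M.~Gromov~\cite{G1,G2}. For every~$\lambda<1$, F.~Balacheff, H.~Parlier and S.~Sabourau~\cite{BPS} obtained~$\lfloor\lambda g\rfloor$ homologically independent loops of length at most~$C_\lambda\log(g)$. Their loops may lie far from each other, and pinched hyperbolic surfaces show that this is unavoidable, see~\cite[Section~1]{Ka}. If a common base point is required, the appropriate notion is the following one.

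\begin{definition}
Loops~$\alpha_1,\ldots,\alpha_k$ based at a point~$x$ of a surface~$M$ are \emph{homotopically independent} if their classes form a free basis of a subgroup of~$\pi_1(M,x)$.
\end{definition}

Gromov~\cite[\S5.4]{G1} found two such loops of length at most~$C_\varepsilon\,g^{\varepsilon}$, for every~$\varepsilon>0$. S.~Karam brought the length down to~$O(\log g)$ and raised the number of loops at the same time. In what follows, $\log$ is the natural logarithm, and surfaces are connected and, except in Remark~\ref{remark.non.orientable}, orientable.

\begin{theorem}[Karam, \cite{Ka}]\label{theorem.karam}
There is a universal constant~$C$ with the following property. On any closed Riemannian surface~$M$ of genus~$g\geq 2$, some point is the base point of~$\lceil\log(2g)+1\rceil$ homotopically independent loops of length at most
$$C\,\frac{\log(g)}{\sqrt{g}}\sqrt{\area(M)}.$$
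\end{theorem}

The proof in~\cite{Ka}, which is the only one we know of, gives~$C=2^{20}$. It starts from a theorem on short cycles in metric graphs. This theorem is carried over to surfaces with systole bounded below by means of a short embedded graph, and freeness comes from a theorem of Jaco. The general case is reduced to that one by a surgery along the short geodesics, which uses real analytic approximation and cut loci.

The purpose of this note is to prove Theorem~\ref{theorem.karam} with none of these tools and with no case distinction. The number of loops turns out to be a free parameter of the argument.

\begin{maintheorem}\label{maintheorem}
Let~$M$ be a closed Riemannian surface of genus~$g\geq 2$, and let~$k\geq 2$ be an integer. Then some point of~$M$ is the base point of~$k$ homotopically independent loops of length at most
$$60\,\frac{\log(gk)}{\sqrt{g}}\sqrt{\area(M)}.$$
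\end{maintheorem}

Since~$\lceil\log(2g)+1\rceil\leq g+1\leq g^2$, the choice~$k=g^2$ gives Theorem~\ref{theorem.karam} with~$C=180$, and with~$g^2$ loops instead of about~$\log(g)$.

\medskip

The proof compares two counts. We endow~$M$ with the hyperbolic metric conformal to the given one, and look at hyperbolic geodesic arcs of length about~$2R$. On average these arcs are not longer for the given metric, once the areas are made equal. Hence two points are joined by roughly~$e^{2R}/g$ arcs which are short for the given metric. Each of these arcs is nearly tangent, at one of its ends, to only~$O(e^R)$ others. So we can keep roughly~$e^R/g$ arcs, no two of which are nearly tangent, and such arcs bound independent loops. Besides elementary hyperbolic geometry, we use three textbook facts: the uniformization theorem, the collar theorem, and the invariance of the Liouville measure.

\medskip

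The ingredients have a long history. Averaging a conformal factor over geodesics goes back to Loewner. Its use along the hyperbolic geodesic flow is the idea behind A.~Katok's entropy inequality~\cite{Kat}, which M.~Katz and S.~Sabourau~\cite{KS05} applied to simplify the proof of Gromov's systolic bound. These two papers are the closest to ours in method. Counting arcs between two points by integrating the Jacobian of the exponential map is a device of M.~Berger and R.~Bott~\cite{BB}, and Lemma~\ref{lemma.independent} is a form of the Klein--Schottky ping-pong argument. Our contribution is to combine them at the finite scale~$R\sim\log(g)$, so as to produce free generators rather than a growth estimate. For growth itself, O.~Chodosh and N.~Vikman~\cite{CV} have recently obtained the sharp lower bound on the area of the largest ball of given radius in the universal cover. We do not use their theorem.

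\medskip

Section~\ref{section.hyperbolic} contains three lemmas about hyperbolic surfaces. Section~\ref{section.averaging} contains the averaging argument. Theorem~\ref{maintheorem} is proved in Section~\ref{section.proof}, where we also discuss its optimality, non-orientable surfaces and the separating systole.

\section{Independent loops on hyperbolic surfaces}\label{section.hyperbolic}

In this section and the next, $(M,\hyp)$ is a closed hyperbolic surface of genus~$g\geq 2$, its area is~$A=4\pi(g-1)$, and~$R\geq 1$ is a fixed real number. Geodesics, distances, angles and areas are hyperbolic unless another metric is indicated.

\begin{definition}
An \emph{arc} is a unit speed geodesic~$c:[0,t]\to M$, not necessarily simple or minimizing, with~$2R\leq t\leq 2R+1$. Two arcs from~$x$ to~$y$ are \emph{separated} if the angle between their initial vectors and the angle between their final vectors are both at least~$2/\sinh R$. A point of~$M$ is \emph{thin} if its injectivity radius is less than~$\frac14$, and \emph{thick} otherwise.
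\end{definition}

\noindent Our first lemma turns separated arcs into independent loops.

\begin{lemma}\label{lemma.independent}
If~$c_0,\ldots,c_k$ are pairwise separated arcs from~$x$ to~$y$, then the loops $\alpha_i=c_ic_0^{-1}$, $1\leq i\leq k$, are homotopically independent.
\end{lemma}

\begin{proof}
Take a nonempty reduced word in the~$\alpha_i^{\pm1}$, write it in terms of the arcs, and erase every occurrence of~$c_0^{-1}c_0$. The result is a nonempty path
$$c_{i_1}c_{i_2}^{-1}c_{i_3}c_{i_4}^{-1}\cdots c_{i_{2n-1}}c_{i_{2n}}^{-1}$$
in which consecutive indices are distinct. It lifts to a broken geodesic in~$\HH$, starting at some point~$o$, whose sides have length at least~$2R$ and whose corners have angle at least~$2/\sinh R$.

Suppose that the word is trivial in~$\pi_1(M,x)$, so that the lift also ends at~$o$. Let~$p$ be a vertex as far as possible from~$o$. Then~$p\neq o$, so~$p$ is a corner. Let~$q$ be either of the two neighboring vertices, and let~$m$ be the midpoint of~$[p,q]$. As~$\dist(o,q)\leq\dist(o,p)$, the segment~$[p,o]$ meets the perpendicular bisector of~$[p,q]$ at a point~$z$. The triangle~$pmz$, possibly degenerate, has a right angle at~$m$. Its angle~$\theta$ at~$p$ is therefore less than~$\pi/2$ and satisfies
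$$\theta\leq\tan\theta=\frac{\tanh\dist(m,z)}{\sinh\dist(p,m)}<\frac{1}{\sinh R}.$$
Thus both sides at~$p$ make an angle less than~$1/\sinh R$ with~$[p,o]$. The corner at~$p$ then has angle less than~$2/\sinh R$, a contradiction.
\end{proof}

\noindent Next, we show that an arc with thick endpoints fails to be separated from only few others.

\begin{lemma}\label{lemma.packing}
Let~$c$ be an arc between thick points~$x$ and~$y$. At most~$2^{10}e^R$ arcs from~$x$ to~$y$, including~$c$ itself, are not separated from~$c$.
\end{lemma}

\begin{proof}
Lift all the arcs from~$x$ to~$y$ to~$\HH$, starting from the same lift of~$x$. Distinct arcs end at distinct lifts of~$y$. Since~$y$ is thick, the open disks of radius~$\frac14$ about these lifts are disjoint.

Let~$\sigma$ be an arc from~$x$ to~$y$ whose initial vector makes an angle less than~$2/\sinh R$ with that of~$c$. A circle of radius~$R$ has length~$2\pi\sinh R$, so~$\dist(\tilde\sigma(R),\tilde c(R))<2$. Hence the endpoint of~$\tilde\sigma$ is within~$R+3$ of~$\tilde c(R)$, and the disk of radius~$\frac14$ about it lies in the disk of radius~$R+\frac{13}{4}$ about~$\tilde c(R)$. The area~$4\pi\sinh^2(r/2)$ of a disk of radius~$r$ lies between~$\pi r^2$ and~$\pi e^r$. So the number of such arcs~$\sigma$ is at most
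$$16\,e^{R+13/4}\leq 2^9e^R.$$
Reversing the arcs gives the same bound for the final vectors, since~$x$ is thick.
\end{proof}

\noindent Finally, we recall the standard fact that most points are thick.

\begin{lemma}\label{lemma.thin}
The set of thin points has area at most~$A/4$.
\end{lemma}

\begin{proof}
We use the collar theorem in the following form~\cite[Theorems~4.1.1 and~4.1.6]{Bu}. Every point with~$\inj\leq\arcsinh(1)$ lies in the collar of a simple closed geodesic of length~$\ell\leq 2\arcsinh(1)$, and there are at most~$3g-3$ such geodesics. The collar is a cylinder~$[-w,w]\times\R/\Z$ with metric~$d\rho^2+\ell^2\cosh^2(\rho)\,ds^2$, where $\sinh(w)\sinh(\ell/2)=1$, and on it
$$\sinh(\inj)=\sinh(\ell/2)\cosh(\rho).$$
(In~\cite{Bu} this formula is written in terms of the distance~$w-|\rho|$ to the boundary.)

So if a collar contains thin points, they satisfy~$|\rho|<\rho_0$, where~$\sinh(\ell/2)\cosh(\rho_0)=\sinh(\frac14)$. They cover an area of at most~$2\ell\sinh(\rho_0)\leq 4\sinh(\frac14)$. The total is at most $12(g-1)\sinh(\frac14)<\pi(g-1)=A/4$.
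\end{proof}

\section{Many short arcs between two points}\label{section.averaging}

We now bring in a second metric on~$M$. This is the only step of the proof in which it plays a role.

\begin{proposition}\label{proposition.averaging}
Let~$h=f^2\,\hyp$, with~$f>0$, be a Riemannian metric of area~$A$ on~$M$. Then there are thick points~$x$ and~$y$ joined by more than~$e^{2R}/(2^5g)$ arcs of $h$-length at most~$4(2R+1)$.
\end{proposition}

\begin{proof}
An arc~$c$ is determined by its initial vector~$v$ in the unit tangent bundle~$UM$ and by its length~$t\in[2R,2R+1]$. Choose~$v$ according to the normalized Liouville measure and, independently, choose~$t$ uniformly. The geodesic flow preserves the Liouville measure. So for each~$s$, the point reached at time~$s$ from~$v$ is uniformly distributed in~$(M,\hyp)$.

By Lemma~\ref{lemma.thin}, each endpoint of~$c$ is thus thin with probability at most~$\frac14$. The mean of~$f^2$ over~$(M,\hyp)$ is~$1$, so the mean of~$f$ is at most~$1$. Therefore the expectation of
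$$\length_h(c)=\int_0^tf(c(s))\,ds$$
is at most~$2R+1$, and~$\length_h(c)>4(2R+1)$ with probability at most~$\frac14$. Call an arc \emph{good} if both its endpoints are thick and its $h$-length is at most~$4(2R+1)$. We have shown that a random arc is good with probability at least~$\frac14$.

Let~$N(x,y)$ be the number of good arcs from~$x$ to~$y$. For fixed~$x$, the map $(v,t)\mapsto\exp_x(tv)$ has Jacobian~$\sinh t\geq\sinh(2R)$. The unnormalized measure~$dx\,dv\,dt$ on $UM\times[2R,2R+1]$ has total mass~$2\pi A$. Changing variables, we get
$$\int_M\int_MN(x,y)\,dy\,dx=\int_{\{\text{good arcs}\}}\sinh t\;dx\,dv\,dt\geq\frac{2\pi A}{4}\,\sinh(2R).$$
Dividing by~$A^2$, we find a pair~$(x,y)$ with
$$N(x,y)\geq\frac{\sinh(2R)}{8(g-1)}>\frac{e^{2R}}{2^5g}.$$
These two points are thick, being the endpoints of a good arc.
\end{proof}

\section{Short independent loops for an arbitrary metric}\label{section.proof}

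It remains to compare Proposition~\ref{proposition.averaging} with Lemma~\ref{lemma.packing}.

\begin{proof}[Proof of Theorem~\ref{maintheorem}]
The statement is scale invariant, so we may assume that the metric~$h$ of~$M$ has area~$4\pi(g-1)$. By the uniformization theorem, $h=f^2\,\hyp$ for a hyperbolic metric~$\hyp$. Set
$$R=\log(2^{15}gk).$$
Let~$x$ and~$y$ be the points given by Proposition~\ref{proposition.averaging}, and let~$X$ be the set of arcs from~$x$ to~$y$ of $h$-length at most~$4(2R+1)$.

Take a maximal family~$c_0,\ldots,c_n$ of pairwise separated arcs in~$X$. By maximality, every arc of~$X$ fails to be separated from some~$c_i$. Lemma~\ref{lemma.packing} then gives
$$(n+1)\,2^{10}e^R\geq|X|>\frac{e^{2R}}{2^5g}=k\,2^{10}e^R,$$
so~$n\geq k$. By Lemma~\ref{lemma.independent}, the loops~$c_1c_0^{-1},\ldots,c_kc_0^{-1}$ based at~$x$ are homotopically independent. Each has $h$-length at most~$8(2R+1)$. From~$gk\geq 4$ we get~$2R+1\leq 18\log(gk)$, and we have~$\area(M,h)\geq 2\pi g\geq(2.4)^2g$. Hence
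\[
8(2R+1)\leq 144\log(gk)\leq 60\,\frac{\log(gk)}{\sqrt g}\sqrt{\area(M,h)}.\qedhere
\]
\end{proof}

\begin{remark}\label{remark.optimal}
The factor~$\log(gk)$ has the right order for all~$g$ and~$k$. Consider~$k$ homotopically independent loops of length at most~$L$ on a closed hyperbolic surface. The reduced words of length~$n$ give at least~$(2k-1)^n$ points of one orbit in a disk of radius~$nL$ in~$\HH$. Comparing areas as~$n\to\infty$ yields~$L\geq\log(2k-1)$; see~\cite{BM} for a more general inequality. Also, there are constants~$a,b>0$ such that every genus~$g\geq 2$ has a hyperbolic surface with systole at least~$a\log(g)-b$, see~\cite{LP,KS24}, which extend~\cite{BS}. On these surfaces, the two bounds give~$L\geq a'\log(gk)$ for a universal constant~$a'>0$.
\end{remark}

\begin{remark}\label{remark.non.orientable}
Let~$M$ be non-orientable of genus~$g\geq 3$. Its orientation cover has genus~$g-1\geq 2$ and twice the area, and the covering map is injective on fundamental groups. As~$2/(g-1)\leq 3/g$, projecting the loops shows that Theorem~\ref{maintheorem} holds for~$M$ with~$60\sqrt3$ in place of~$60$. Theorem~\ref{theorem.karam} follows for~$M$ as before. The Klein bottle has to be excluded, because its fundamental group contains no free group of rank two.
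\end{remark}

As in~\cite{Ka}, we recover Sabourau's bound~\cite{Sa} on the separating systole.

\begin{corollary}
A closed Riemannian surface~$M$ of genus~$g\geq 2$ and area~$g$ carries a non-contractible loop of length at most~$480\log(g)$ whose class in~$H_1(M,\Z)$ is zero.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{maintheorem} with~$k=2$ and take the commutator of the two loops. Its length is at most~$240\log(2g)\leq 480\log(g)$.
\end{proof}

\end{document}
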